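\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\up}[1]{#1^{\uparrow}}
\newcommand{\dn}[1]{#1^{\downarrow}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\sm}{\mathsf{sum}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\old}{\mathsf{old}}
\DeclareMathOperator{\depth}{depth}

\title{Identifying all snarls in linear time,\\ via depth-first search and two counters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Snarls} describe the variant sites of a pangenome graph. A bidirected graph can have quadratically many snarls, but Sena et al.\ showed that a linear-size representation of all of them can be computed in linear time. Their proof uses block-cut trees and SPQR trees, and analyzes each type of tree node and several boundary cases separately.

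We give a short, self-contained proof of this theorem. We take a depth-first search tree of the biedged graph and group the vertices by the set of back edges passing over them. All snarls can be read off from these groups. The groups are found deterministically from two integers per vertex: the number of these back edges, and the total depth of their upper endpoints. The proof has three elementary lemmas and uses no connectivity algorithm other than depth-first search.
\end{abstract}

\section{Introduction}

\textbf{Background and motivation.}
Genomes that differ at a locus take different routes through a pangenome graph, and the region where the routes diverge and rejoin is treated as a variant site. Such regions are modeled by \emph{superbubbles}~\cite{onodera} in directed graphs and by \emph{snarls}~\cite{paten} in bidirected graphs. Informally, a snarl is a pair of vertex sides that cuts off a connected part of the graph, where this part is not a concatenation of two smaller ones.

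Paten et al.~\cite{paten} characterized snarls as the \emph{chain pairs} and \emph{bridge pairs} of a cactus graph, and used this to compute a subfamily of linear size. The whole family can have quadratic size. Sena et al.~\cite{sena} proved that it can nevertheless be represented, and computed, within linear bounds. They split the graph at certain cutvertices, build the SPQR tree of every block, and examine S-nodes, P-nodes, adjacent R-nodes and single edges in turn. The extended version~\cite{sena2} keeps this method and bounds the size of the representation in terms of the vertices alone.

A second line of work relies on \emph{cycle equivalence}, the relation between edges that lie on the same cycles. Johnson, Pearson and Pingali~\cite{jpp} compute it in linear time by maintaining lists of back edges, augmented with artificial ones, along a depth-first search (DFS) tree. In pangenomics it has been used to find \emph{bibubbles}~\cite{li} and \emph{flubbles}~\cite{mwaniki}, which are defined differently from snarls.

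\medskip
\textbf{Contributions.}
We give an elementary proof of the main theorem of Sena et al.~\cite[Theorem~1]{sena}, in the following form with explicit size bounds.

\begin{theorem}\label{thm:main}
Let $G$ be a bidirected graph with $n$ vertices and $m$ edges. A deterministic algorithm computes, in time $O(n+m)$, sets of incidences $T_1,\dots,T_k$ and $S_1,\dots,S_\ell$ such that
\begin{enumerate}[nosep]
\item any two distinct incidences of the same $T_i$ form a snarl, and each $S_j$ is a snarl;
\item every snarl of $G$ is contained in some $T_i$ or equals some $S_j$;
\item the sets are pairwise disjoint, and $\sum_{i=1}^k|T_i|+2\ell\le 2\min\{n,m\}\le n+m$.
\end{enumerate}
\end{theorem}

Our proof turns every vertex $v$ into an edge joining its two sides, and takes a DFS tree containing all these edges. Let $C(v)$ be the set of back edges passing over $v$. Deleting two edges cuts the tree into three parts, and looking at these parts decides which pairs are separable (Lemma~\ref{lem:sep}). It follows that the snarls are formed by neighboring vertices with the same set $C(v)$ (Lemma~\ref{lem:snarls}). Finally, for two vertices on one root path, these sets can be compared by their sizes and one sum of depths (Lemma~\ref{lem:counters}). Tips, cutvertices, loops and single-edge snarls need no cases of their own.

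\medskip
\textbf{Relation to earlier techniques.}
The biedged graph is from~\cite{paten}, and Lemma~\ref{lem:snarls} is a DFS-tree version of the characterization by chain pairs and bridge pairs given there. The sets $C(v)$ are the \emph{bracket sets} of~\cite{jpp}, where consecutive edges of a class are also paired up. They were used on a DFS tree of the biedged graph in~\cite{mwaniki}. One could thus approach Theorem~\ref{thm:main} by combining the cactus theory of~\cite{paten} with an algorithm for cycle equivalence~\cite{jpp} or 3-edge-connectivity~\cite{tsin}. We need neither ingredient: the characterization is proved directly, and Lemma~\ref{lem:counters} replaces the algorithm.

That lemma also has close relatives. Pritchard and Thurimella~\cite{pt} compare such sets by adding up random labels. Georgiadis and Kosinas~\cite{gk} find 2-edge cuts from $|C(v)|$ together with further DFS parameters, and Kosinas~\cite{kosinas} uses sums over the endpoints of back edges in his work on larger cuts. Our test is a variation on these ideas, in which depths take the place of the random labels and the comparison is exact.

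\section{Preliminaries}

\textbf{Bidirected graphs.}
An \emph{incidence} of a vertex $v$ is one of the two symbols $v+$ and $v-$. We denote incidences by Greek letters, and write $\hat\alpha$ for the other incidence of the same vertex as $\alpha$. A \emph{bidirected graph} $G=(V,E)$ has a set $V$ of vertices and a set $E$ of edges, each of which is an unordered pair of incidences. Loops and parallel edges are allowed. Connectivity always refers to the undirected graph obtained by ignoring the signs. Snarls (Definition~\ref{def:snarl}) can be computed in each component separately, so we assume that $G$ is connected. Running times refer to the usual RAM with words of $O(\log(n+m))$ bits.

\medskip
\textbf{Biedged graphs.}
The \emph{biedged graph} $B$ of $G$ is an undirected multigraph whose \emph{nodes} are the $2n$ incidences. It has an \emph{inner} edge $\{v+,v-\}$ for every $v\in V$, and the edges of $G$ as its \emph{outer} edges. We omit outer edges joining a node to itself, since they never affect connectivity. We use the name $v$ also for the inner edge of $v$. For a subgraph $H$ of $B$ and $W\subseteq V$, the graph $H\setminus W$ results from deleting the inner edges in $W$ and keeping all nodes.

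\medskip
\textbf{Depth-first search trees.}
Run a DFS on $B$ from any node, scanning the inner edge first at every node, and let $D$ be the resulting rooted spanning tree. When the search first reaches an incidence of $v$, it moves at once to the other one. Hence \emph{every inner edge belongs to $D$}. We write $\up v$ and $\dn v$ for the upper and lower endpoint of $v$, and $D_v$ for the subtree rooted at $\dn v$. A vertex $u$ is \emph{above} $v$ if the edge $u$ lies on the tree path from the root to $\up v$.

The edges of $B$ outside $D$ are \emph{back edges}. The only external fact we use is that DFS takes linear time and that every back edge joins a node (its \emph{lower} endpoint) to an ancestor (its \emph{upper} endpoint)~\cite{tarjan}. A back edge \emph{covers} $v$ if exactly one of its endpoints is in $D_v$, or equivalently, if $v$ lies on the tree path between its endpoints. Let $C(v)$ be the set of back edges covering $v$.

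\section{The snarl algorithm}

We use the definition of~\cite{sena}. To \emph{split} an incidence $\alpha$ of a vertex $x$ is to create a new vertex $x'$ and move to it all edge ends at $\hat\alpha$.

\begin{definition}[Snarl, snarl component]\label{def:snarl}
Let $\alpha$ and $\beta$ be incidences of distinct vertices $x$ and $y$.
\begin{enumerate}[nosep,label=(\alph*)]
\item The pair $\{\alpha,\beta\}$ is \emph{separable} if, after splitting $\alpha$ and $\beta$, some component $X$ contains $x$ and $y$ but neither $x'$ nor $y'$. We call $X$ the \emph{component} of the pair.
\item A \emph{witness} for a separable pair is an incidence $\gamma$ of a vertex $z\in V(X)\setminus\{x,y\}$ such that both $\{\alpha,\gamma\}$ and $\{\hat\gamma,\beta\}$ are separable.
\end{enumerate}
A \emph{snarl} is a separable pair with no witness.
\end{definition}

Splitting an incidence amounts to deleting an inner edge (see Appendix~\ref{app:biedged}). Thus $\{\alpha,\beta\}$ is separable exactly when some component of $B\setminus\{x,y\}$ contains $\alpha$ and $\beta$ but neither $\hat\alpha$ nor $\hat\beta$. From now on we regard this component of $B\setminus\{x,y\}$ as the component of the pair.

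\subsection{Properties of snarls and connectivity}

For distinct vertices $u$ and $v$, the forest $D\setminus\{u,v\}$ consists of three trees. Exactly one of them, the \emph{middle part}, contains an incidence of $u$ and an incidence of $v$. We say that these two incidences \emph{face} each other. Equivalently, the tree path between them uses neither $u$ nor $v$.

\begin{lemma}[Separable pairs]\label{lem:sep}
Let $\alpha$ and $\beta$ be the facing incidences of distinct vertices $u$ and $v$, and let $M$ be the node set of the middle part.
\begin{enumerate}[nosep]
\item The pair $\{\alpha,\beta\}$ is separable if and only if $C(u)=C(v)$. Its component then has node set $M$.
\item The pair $\{\hat\alpha,\hat\beta\}$ is separable if and only if $C(u)=C(v)\neq\emptyset$. Its component then consists of the nodes outside $M$.
\item The pairs $\{\alpha,\hat\beta\}$ and $\{\hat\alpha,\beta\}$ are not separable.
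\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\ni\hat\alpha$ and $W\ni\hat\beta$ be the node sets of the other two trees. Every component of $B\setminus\{u,v\}$ is a union of some of $U,M,W$, and only back edges can join two of these sets. Since $\alpha$ and $\beta$ always lie in the same component, (3) holds. Moreover, $\{\alpha,\beta\}$ is separable exactly when $M$ is a component, that is, when no back edge leaves $M$. Likewise, $\{\hat\alpha,\hat\beta\}$ is separable exactly when $U\cup W$ is a component, that is, when no back edge leaves $M$ and some back edge joins $U$ to $W$.

A back edge covers $u$ if and only if it has exactly one endpoint in $U$, and it covers $v$ if and only if it has exactly one endpoint in $W$. So the back edges leaving $M$ form the symmetric difference of $C(u)$ and $C(v)$, and those joining $U$ to $W$ form $C(u)\cap C(v)$. This gives (1) and (2).
\end{proof}

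Partition $V$ into \emph{classes} of vertices having the same set $C(v)$. Let $K_0=\{v: C(v)=\emptyset\}$, and call every other class a \emph{chain}. The vertices of a chain are covered by a common back edge, so they lie on one descending path of $D$. We list them from top to bottom as $v_1,\dots,v_q$, with indices taken modulo $q$.

\begin{lemma}[Snarls and classes]\label{lem:snarls}
The snarls of $G$ are exactly
\begin{enumerate}[nosep]
\item the pairs of distinct incidences of vertices of $K_0$ that lie in the same component of $D\setminus K_0$, and
\item the pairs $\{\dn v_i,\up v_{i+1}\}$, for every chain $v_1,\dots,v_q$ with $q\ge2$ and every $1\le i\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep}, the two vertices of a separable pair belong to one class. The vertex of any witness therefore belongs to that class too, and we can treat each class separately.

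\textbf{The class $K_0$.}
Here the separable pairs are the facing pairs. Let $\{\alpha,\beta\}$ be one, and let $P$ be the tree path from $\alpha$ to $\beta$, which lies in the component of the pair. Suppose that $P$ crosses some $z\in K_0$, from $\gamma$ to $\hat\gamma$. Then $\alpha$ faces $\gamma$ and $\hat\gamma$ faces $\beta$, so $\gamma$ is a witness. Conversely, let $\gamma$ be a witness, with vertex $z\in K_0$. Then $\alpha$ faces $\gamma$ and $\hat\gamma$ faces $\beta$, so $\alpha$ and $\beta$ are in different components of $D\setminus\{z\}$, and $P$ crosses $z$. Hence the snarls are the pairs whose tree path avoids all of $K_0$, as stated in (1).

\textbf{A chain $v_1,\dots,v_q$.}
For $i<j$, the facing incidences of $v_i$ and $v_j$ are $\dn v_i$ and $\up v_j$, and the middle part contains the edge $v_h$ exactly when $i<h<j$. By Lemma~\ref{lem:sep}, the separable pairs are therefore the pairs $\{\dn v_i,\up v_j\}$ with $i\neq j$, in either order. In both orders, the component of such a pair contains exactly the edges $v_{i+1},v_{i+2},\dots,v_{j-1}$ of the chain, read cyclically. If $j\equiv i+1$, this list is empty and there is no witness. Otherwise $\up v_{i+1}$ is a witness, because $\{\dn v_i,\up v_{i+1}\}$ and $\{\dn v_{i+1},\up v_j\}$ are separable. This gives (2).
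\end{proof}

\subsection{Finding all snarls}

Let $p(v)$ be the nearest vertex above $v$ in the class of $v$, or $\nil$ if there is none. These pointers suffice to list the sets of Lemma~\ref{lem:snarls}. To find them, let $h(e)$ be the depth in $D$ of the upper endpoint of a back edge $e$, and define
\[
\cnt(v)=|C(v)|,\qquad \sm(v)=\sum_{e\in C(v)}h(e).
\]
The first counter selects a single candidate for $p(v)$, and the second one tests it.

\begin{lemma}[Two counters]\label{lem:counters}
Let $v\in V$, and let $u$ be the nearest vertex above $v$ with $\cnt(u)=\cnt(v)$, if there is one. If $u$ exists and $\sm(u)=\sm(v)$, then $p(v)=u$. Otherwise $p(v)=\nil$.
\end{lemma}

\begin{proof}
Suppose that $p(v)\neq\nil$. Then $u$ exists, and it equals $p(v)$ or lies between $p(v)$ and $v$. Every edge of $C(v)$ covers both $p(v)$ and $v$, and hence covers $u$. So $C(v)\subseteq C(u)$, and the two sets are equal because their sizes are. Thus $p(v)=u$ and $\sm(u)=\sm(v)$.

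Conversely, suppose that $u$ exists and $\sm(u)=\sm(v)$. The sets $C(u)\setminus C(v)$ and $C(v)\setminus C(u)$ have the same size $t$. An edge $e$ of the first set covers $u$, so $h(e)\le\depth(\up u)$. An edge $e$ of the second set has its lower endpoint in $D_v\subseteq D_u$ and does not cover $u$. Its upper endpoint is therefore in $D_u$ as well, so $h(e)\ge\depth(\up u)+1$. It follows that
\[
0=\sm(v)-\sm(u)\ge t .
\]
Hence $C(u)=C(v)$, and so $p(v)\neq\nil$.
\end{proof}

Algorithm~\ref{alg:snarls} computes the pointers with one array indexed by $\cnt$, and then outputs the sets.

\begin{algorithm}[ht]
\caption{Representing all snarls}\label{alg:snarls}
\DontPrintSemicolon
\KwIn{A connected bidirected graph $G$}
Build $B$ and $D$, and compute $\cnt(v)$ and $\sm(v)$ for all $v\in V$\;\label{l:build}
Set $\last[0],\dots,\last[m]$ to $\nil$\;
\ForEach{step along an inner edge $v$ in a depth-first traversal of $D$}{\label{l:trav}
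  \eIf{the step goes down}{
    $u\gets\last[\cnt(v)]$;\quad $\old[v]\gets u$;\quad $\last[\cnt(v)]\gets v$\;
    $p(v)\gets u$ if $u\neq\nil$ and $\sm(u)=\sm(v)$, and $p(v)\gets\nil$ otherwise\;
  }{
    $\last[\cnt(v)]\gets\old[v]$\;
  }
}
$K_0\gets\{v:\cnt(v)=0\}$;\quad $L[\nil]\gets\emptyset$;\quad $L[v]\gets\{\dn v\}$ for each $v\in K_0$\;
\lForEach{$v\in K_0$}{add $\up v$ to $L[p(v)]$}
Output every $L[\cdot]$ with at least two elements as a set $T_i$\;\label{l:T}
\ForEach{chain $v_1,\dots,v_q$ with $q\ge2$, found by following the pointers $p$}{
  Output $\{\dn v_1,\up v_2\},\dots,\{\dn v_{q-1},\up v_q\},\{\dn v_q,\up v_1\}$ as sets $S_j$\;\label{l:S}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(Correctness.)}
In the loop of Line~\ref{l:trav}, the change made to $\last$ on going down an edge is undone on coming back up. So just before the traversal goes down $v$, the entry $\last[\cnt(v)]$ is the nearest vertex above $v$ with the same count, or $\nil$ if there is none. By Lemma~\ref{lem:counters}, the loop computes $p$ correctly.

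The forest $D\setminus K_0$ has one component containing the root, and one component with top node $\dn u$ for each $u\in K_0$. For $v\in K_0$, the node $\up v$ lies in the component of $\dn{p(v)}$, or in that of the root if $p(v)=\nil$. So the sets $L[\cdot]$ group the incidences of the vertices of $K_0$ by component, and the pairs inside them are the snarls of Lemma~\ref{lem:snarls}(1). Line~\ref{l:S} outputs the snarls of Lemma~\ref{lem:snarls}(2). This proves items 1 and 2.

\textbf{(Size.)}
The sets $L[\cdot]$ are disjoint, and the pairs of a chain use each incidence of that chain once. So all output sets are disjoint, and their total size is at most $2n$. An output incidence belongs to a snarl, so it is not isolated when its inner edge is deleted. It is therefore an endpoint of an outer edge, and the total size is also at most $2m$.

\textbf{(Running time.)}
Both counters are subtree sums. Give every node the weight $(0,0)$. For each back edge $e$, add $(1,h(e))$ at its lower endpoint and subtract $(1,h(e))$ at its upper endpoint. The contribution of $e$ to the total weight of $D_v$ is $(1,h(e))$ if $e$ covers $v$, and zero otherwise. So this total is $(\cnt(v),\sm(v))$, and one bottom-up pass completes Line~\ref{l:build} in time $O(n+m)$. All numbers have absolute value $O(nm)$ and fit in a constant number of words.

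The traversal takes constant time per step, and the sets $L[\cdot]$ are built in time $O(n)$. The pointers $p$ link each chain into a list from bottom to top. We mark all values of $p$ and follow the pointers from each unmarked vertex outside $K_0$, which lists all chains in time $O(n)$.
\end{proof}

\textbf{An example.}
Let $V=\{1,\dots,7\}$, with an edge $\{x+,y-\}$ for each $xy\in\{12,23,34,14,45,56,46,47\}$. One DFS tree is the path $1-,1+,2-,2+,\dots,6-,6+$ with the branch $7-,7+$ attached at $4+$. Its back edges are $\{1+,4-\}$ and $\{4+,6-\}$. The counters $(\cnt,\sm)$ are $(1,1)$ for vertices $2$ and $3$, $(1,7)$ for vertex $5$, and $(0,0)$ for $K_0=\{1,4,6,7\}$. The candidate for $p(5)$ is $3$, and the sums reject it. The output is $T_1=\{1+,4-\}$, $T_2=\{4+,6-,7-\}$, $S_1=\{2+,3-\}$ and $S_2=\{3+,2-\}$, which represents all six snarls.

\section{Conclusions}

The linear-size representation of all snarls can be obtained from one DFS tree, two subtree sums and one array. Since the output sets are disjoint, labeling each incidence by its set also lets us test in constant time whether a given pair is a snarl. Our argument concerns snarls only. The SPQR-tree framework of~\cite{sena,sena2} also handles superbubbles and ultrabubbles, whose acyclicity conditions we do not address. We have not implemented the algorithm, and a practical comparison with existing tools remains to be done.

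\appendix
\section{Defining snarls in biedged graphs}\label{app:biedged}

The biedged form of Definition~\ref{def:snarl} is the original one of~\cite{paten}, and the equivalence of the two forms also appears in~\cite{sena}. We include the argument for completeness.

\begin{observation}
Let $\alpha$ and $\beta$ be incidences of distinct vertices $x$ and $y$. The pair $\{\alpha,\beta\}$ is separable if and only if some component $Y$ of $B\setminus\{x,y\}$ contains $\alpha$ and $\beta$ but neither $\hat\alpha$ nor $\hat\beta$. In this case, a vertex $z\notin\{x,y\}$ lies in the component $X$ of Definition~\ref{def:snarl} if and only if its inner edge lies in $Y$.
\end{observation}

\begin{proof}
Contract all remaining inner edges of $B\setminus\{x,y\}$, and rename the nodes $\alpha,\hat\alpha,\beta,\hat\beta$ as $x,x',y,y'$. Up to loops, the result is the undirected graph underlying $G$ after splitting $\alpha$ and $\beta$. Both claims follow because contracting edges preserves components.
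\end{proof}

\end{document}
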